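\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\mean}{mean}
\newcommand{\Lad}{\Lambda^{\mathrm{ad}}}

\title{Stable Lotteries and the Optimal Distortion of Alignment\\
with Several Comparisons per Voter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal distortion of AI alignment when each voter answers $d$ Bradley--Terry comparisons with inverse temperature $\beta$. G\"olz, Haghtalab, and Yang showed that Nash learning from human feedback has distortion about $\beta/2$ and that this is optimal for $d=1$. For $d\ge2$, their lower bound covers only a restricted class of rules. We prove that the optimal distortion is $\Theta(1+\beta/\log(d+1))$ for all $\beta$ and $d$, and is $(1+o(1))\max\{1,\beta/(2\ln d)\}$ as $d\to\infty$. A second comparison already lowers it to $(0.291\ldots)\beta+O(1)$. Our rules adapt the $g$-stable lotteries recently used for metric distortion, and we show that one of them is exactly optimal for every $\beta$ and $d$. The upper bounds hold under KL constraints, and the lower bounds hold for adaptively chosen comparisons.
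\end{abstract}

\section{Introduction}

A language model is tuned by showing people pairs of responses and recording which one they prefer. These people want different things, so the tuning procedure is a voting rule, with annotators as voters and responses as candidates. It is an election with unusually poor ballots. Each voter sees only a handful of the candidates, and her answers are noisy.

\citet{GHY25} proposed to judge such procedures by their \emph{distortion}, a measure introduced for voting by \citet{PR06}. Each voter has a hidden utility in $[0,1]$ for each candidate. She answers comparisons according to her own Bradley--Terry model, in which the log-odds of choosing $a$ over $b$ are $\beta$ times her difference in utility. The distortion of a rule is the worst-case ratio between the best attainable average utility and the average utility that the rule delivers, in the limit of many voters.

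In this model noise carries information, because a voter who barely prefers $a$ sometimes chooses $b$, while a voter who loves $a$ almost never does. The difficulty is that the signal saturates. Once a difference in utility is well above $1/\beta$, increasing it hardly changes the answers. A candidate that a few voters love can therefore have the same win rates as a candidate that many voters like very slightly, although the first is far more valuable.

\paragraph{The limits of a single comparison.}
Standard reinforcement learning from human feedback behaves like the Borda count \citep{SLH24}, and under a KL constraint its distortion can be exponential in $\beta$ \citep{GHY25}. Nash learning from human feedback (NLHF) \citep{Munos24}, which outputs a maximal lottery \citep{Kre65,Fis84}, does much better. \citet{GHY25} proved that its distortion is at most
\begin{equation}\label{eq:nlhf}
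\frac\beta2\cdot\frac{1+e^{-\beta}}{1-e^{-\beta}}=\Bigl(\frac12+o(1)\Bigr)\beta,
\end{equation}
and that no rule improves on \eqref{eq:nlhf} if each voter answers one comparison.

Their model lets each voter answer $d$ comparisons, as real annotators do. For $d\ge2$, however, they prove the lower bound only for rules satisfying the probabilistic Condorcet loser criterion, which limits the probability of a candidate that loses every pairwise contest. This leaves open whether NLHF remains optimal, or whether a rule can profit from knowing which answers came from the same person, and if so by how much.

\subsection{Our contributions and technical overview}

Write $\Lambda(\beta,d)$ for the optimal distortion with $d$ comparisons per voter. Our main result determines its order for all parameters, and its leading constant for large $d$.

\begin{theorem}\label{thm:main}
For all $\beta>0$ and $d\ge1$,
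\[
\frac19\max\Bigl\{1,\frac{\beta}{\ln(d+1)}\Bigr\}\le\Lambda(\beta,d)\le\frac94\max\Bigl\{1,\frac{\beta}{\ln(d+1)}\Bigr\}.
\]
Moreover, as $d\to\infty$, uniformly in $\beta$,
\[
\Lambda(\beta,d)=(1+o(1))\max\Bigl\{1,\frac{\beta}{2\ln d}\Bigr\}.
\]
\end{theorem}

So extra comparisons do help, but slowly. For fixed $\lambda>1$ and large $\beta$, the number of comparisons per voter needed for distortion $\lambda$ is $e^{(1+o(1))\beta/(2\lambda)}$. The improvement over NLHF starts with the second comparison, where we also find the leading constant.

\begin{theorem}\label{thm:two}
Let $c=\max_{t>0}\tanh^2(t/2)/t\approx0.2913$. For all $\beta>0$,
\[
c\beta\le\Lambda(\beta,2)\le c\beta+4.
\]
\end{theorem}

Appendix~\ref{app:rankings} shows that richer ballots obey the same law. If each voter gives Plackett--Luce rankings of $k$ responses in total, the optimal distortion is $\Theta(1+\beta/\log k)$.

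\paragraph{The voting rules.}
We build on the work of \citet{CFH26} on metric distortion. They use \emph{$g$-stable lotteries}, in which a challenger to a lottery is scored by applying an \emph{activation function} $g$ to its rank in each voter's eyes, and only then averaging over voters. They also observe that a polynomial activation needs little information about each voter. That observation fits our setting well: $d$ comparisons give an unbiased estimate of any degree-$d$ polynomial in one voter's choice probabilities. We allow every such polynomial as an activation. NLHF is the linear case.

\paragraph{The analysis.}
The key idea of \citet{CFH26} is to prove the distortion bound separately for each voter, after adding a correction that the equilibrium condition cancels on average. Here this reduces the problem to an inequality about real numbers, with no election in it. For metric distortion, $g$-stable lotteries are not known to be optimal. In our setting the method loses nothing.

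\begin{theorem}[informal; see Theorem~\ref{thm:duality}]\label{thm:informal}
For every $\beta$ and $d$, a stable lottery with a degree-$d$ activation has distortion exactly $\Lambda(\beta,d)$, and a single-voter inequality proves it.
\end{theorem}

The reason is duality. If no activation satisfies the inequality, then some mixture of voters hides an excellent candidate among mediocre ones. As a consequence, choosing the comparisons adaptively does not lower the optimal distortion, and KL constraints do not raise it.

It remains to find good activations. For $d=2$, we use the \emph{square} of the challenger's centered rank, plus a small linear term. This activation is not monotone: it rewards candidates about whom voters feel strongly in either direction. For large $d$, we use a polynomial in the win probability that tracks the log-odds until they reach about $2\ln d$. Chebyshev extrapolation shows that no polynomial of degree $d$ can track them much further.

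\subsection{Related work}

Stable lotteries are due to \citet{CJMW20}, and activation functions to \citet{CLRVW25}. \citet{CRTW25} studied metric distortion when only the aggregate rankings of small tuples are known. Our lower bounds adapt two constructions: the minority-against-majority instance of \citet{GHY25}, and the way \citet[Appendix~B]{CFH26} hide a candidate by matching moments.

\citet{AG26} analyze classical rules under noisy utilitarian voting and prove lower bounds for a class of deterministic tournament rules. \citet{CSS25} show that richer comparisons help to identify heterogeneous preferences. Variants of maximal lotteries that transform the margins \citep{Fis84,BBS22} do so after averaging over voters, so they still use only the information available at $d=1$.

The pairing of polynomial estimators with moment-matching lower bounds is a standard tool in statistics \citep{CL11,WY19}, as is learning a population of coins from a few tosses of each \citep{TKV17}. Our task differs in that the guarantee is multiplicative and only differences of utilities affect the data. We know of no earlier result for $d\ge2$ that improves on \eqref{eq:nlhf} for arbitrarily many candidates, or that gives a lower bound growing with $\beta$ for all rules.

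\section{Preliminaries and notation}\label{sec:prelims}

\paragraph{Electorates.}
Let $C$ be a set of $m$ candidates, and let $\Delta(C)$ be the set of \emph{lotteries} on $C$. A voter $v$ has a utility vector $u_v\in[0,1]^C$, and an \emph{electorate} is a probability distribution over such vectors. The \emph{welfare} of a candidate is $W(a)=\E_v[u_v(a)]$, and $W$ extends linearly to lotteries. We mostly work with the \emph{heights} $x_v(a)=\beta u_v(a)\in[0,\beta]$.

\paragraph{Comparisons.}
Shown the pair $(a,b)$, voter $v$ answers $+1$ with probability $1/(1+e^{x_v(b)-x_v(a)})$, and $-1$ otherwise. Given $v$, the answers are independent, even when a pair is repeated. The expected answer is $s(x_v(a)-x_v(b))$, where
\[
s(t)=\tanh(t/2).
\]
The function $s$ is odd and increasing, with $s'=(1-s^2)/2$.

We draw $n$ voters independently from the electorate. Each answers $d$ comparisons, whose candidates are drawn independently from a distribution $\mu$ on $C$ with full support. The rule sees the pairs and the answers, grouped by voter. An \emph{adaptive} rule instead chooses each pair itself, based on everything it has seen, with $d$ pairs per voter.

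\paragraph{Distortion.}
A rule knows $\beta$ and a nonempty compact convex set $K\subseteq\Delta(C)$, and must output a lottery $D_n\in K$. Ordinary voting is the case $K=\Delta(C)$. The alignment setting of \citet{GHY25} is the case where $K$ is a KL ball around a reference policy. A rule has \emph{distortion at most $\lambda$} if, in every electorate,
\[
\max_{\pi\in K}W(\pi)\le\lambda\cdot\liminf_{n\to\infty}\E[W(D_n)].
\]
Let $\Lambda(\beta,d)$ be the infimum of all $\lambda$ such that, for every $C$, $\mu$, and $K$, some rule has distortion at most $\lambda$. Define $\Lad(\beta,d)$ in the same way, but with adaptive rules and only for $K=\Delta(C)$. Then $1\le\Lad\le\Lambda$.

Throughout, $\nu$ denotes a finitely supported distribution on $[0,\beta]$, and $\delta_x$ is the point mass at $x$. We write $w^+=\max\{w,0\}$ and $w^-=\max\{-w,0\}$.

\section{Stable lotteries from noisy comparisons}\label{sec:rules}

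NLHF draws a challenger and a defender, asks a random voter to compare them once, and picks a defending lottery against which no challenger has an advantage. With $d$ comparisons we can stage a larger contest. Put the challenger in slot $0$, fill slots $1,\dots,2d$ with independent draws from the lottery, and let one voter compare up to $d$ pairs of slots.

\begin{definition}
An \emph{activation of degree $d$} is a real polynomial $G$ of degree at most $d$ in variables $s_{ij}$, $0\le i<j\le2d$. We evaluate it at heights $x_0,\dots,x_{2d}$ by setting $s_{ij}=s(x_i-x_j)$. With $X_0,\dots,X_{2d}$ drawn independently from $\nu$, let
\[
G(x;\nu)=\E[G(x,X_1,\dots,X_{2d})],\qquad G(\nu;\nu)=\E[G(X_0;\nu)].
\]
\end{definition}

For a voter $v$ and a lottery $D$, let $\nu_{v,D}$ be the distribution of $x_v(b)$ for $b\sim D$. The \emph{score} of a lottery $\pi$ against $D$ is
\[
S(\pi;D)=\E_v\,\E_{a\sim\pi}\bigl[G(x_v(a);\nu_{v,D})\bigr].
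\]

\begin{definition}
A lottery $D\in K$ is \emph{$G$-stable} if $S(\pi;D)\le S(D;D)$ for every $\pi\in K$.
\end{definition}

Since $S$ is linear in $\pi$ and continuous in $D$, Kakutani's theorem applied to $D\mapsto\arg\max_{\pi\in K}S(\pi;D)$ gives a $G$-stable lottery.

We would like each voter to satisfy $x_v(a)\le\lambda\mean(\nu_{v,D})$, which fails for a voter who values $a$ and nothing in $D$. Such a voter should give $a$ a much higher score than she gives $D$. We therefore let her subtract this excess, whose average over voters is at most zero by stability.

\begin{definition}
An activation $G$ \emph{certifies} $\lambda$ if, for all $x\in[0,\beta]$ and all $\nu$,
\begin{equation}\label{eq:cert}
x-\bigl(G(x;\nu)-G(\nu;\nu)\bigr)\le\lambda\mean(\nu).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:upper}
If an activation of degree $d$ certifies $\lambda$, then $\Lambda(\beta,d)\le\lambda$.
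\end{lemma}

\begin{proof}
Apply \eqref{eq:cert} with $x=x_v(a)$ and $\nu=\nu_{v,D}$, and average over $v$ and $a\sim\pi$. For all lotteries $\pi$ and $D$, this gives
\begin{equation}\label{eq:averaged}
\beta W(\pi)\le\lambda\beta W(D)+S(\pi;D)-S(D;D).
\end{equation}
Hence every $G$-stable $D$ has $W(\pi)\le\lambda W(D)$ for all $\pi\in K$.

It remains to work from samples. Fix the candidates in the slots. The expectation over $v$ of a nonconstant monomial of $G$ has the form
\[
\E_v\prod_{j=1}^{h}s\bigl(x_v(a_j)-x_v(b_j)\bigr),\qquad h\le d.
\]
This is the expected product of the first $h$ answers of a voter whose first $h$ pairs are $(a_1,b_1),\dots,(a_h,b_h)$. Estimate it by the empirical mean over such voters, or by $0$ if there are none. There are finitely many such patterns, each with positive probability. So the largest estimation error $\varepsilon_n\le2$ tends to $0$ almost surely.

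Substituting the estimates gives a score $\widehat S$, again linear in $\pi$ and continuous in $D$. It satisfies $|\widehat S-S|\le\|G\|\varepsilon_n$, where $\|G\|$ is the sum of the absolute values of the coefficients of $G$. The rule outputs a lottery $D_n\in K$ that is stable for $\widehat S$. By \eqref{eq:averaged}, every $\pi\in K$ satisfies $\beta W(\pi)\le\lambda\beta W(D_n)+2\|G\|\varepsilon_n$. Take expectations and let $n\to\infty$.
\end{proof}

The simplest activations compare the challenger repeatedly with a single defender. The next lemma extends the linearization argument of \citet{GHY25} to them.

\begin{lemma}\label{lem:pair}
Let $P$ be an odd polynomial of degree at most $d$, and let $\psi(t)=P(s(t))$. If $\ell>0$ and $\ell t\le\psi(t)\le Lt$ for all $t\in[0,\beta]$, then $G=P(s_{01})/\ell$ certifies $L/\ell$.
\end{lemma}

\begin{proof}
Since $\psi$ is odd, $G(\nu;\nu)=0$. Let $x,y\in[0,\beta]$. If $x\ge y$, then $\psi(x-y)\ge\ell(x-y)$. Otherwise, $\psi(x-y)\ge L(x-y)$. In both cases $\psi(x-y)\ge\ell x-Ly$. Average over $y\sim\nu$ and divide by $\ell$.
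\end{proof}

For these activations, a $G$-stable lottery is an optimal strategy in a symmetric zero-sum game. The choice $P(z)=z$ has $L=1/2$ and $\ell=s(\beta)/\beta$, and recovers NLHF with the bound \eqref{eq:nlhf}. In particular, $\Lambda(\beta,d)$ is finite.

\section{Look-alike electorates}\label{sec:lookalike}

All of our lower bounds produce one valuable candidate that the data cannot distinguish from the rest.

\begin{lemma}\label{lem:lookalike}
Let $M^\star,M\ge0$. Suppose that for every $m$ there are a number $\kappa>0$ and electorates $\mathcal V_1,\dots,\mathcal V_m$ on $C=\{1,\dots,m\}$ with the following properties.
\begin{enumerate}
\item[(i)] For every list of $d$ pairs, a random voter's answers have the same joint distribution in all $m$ electorates.
\item[(ii)] In $\mathcal V_a$, we have $W(a)=\kappa M^\star$ and $W(b)=\kappa M$ for all $b\ne a$.
\end{enumerate}
Then $M^\star\le\Lad(\beta,d)\cdot M$.
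\end{lemma}

\begin{proof}
Fix $\lambda>\Lad$ and an adaptive rule with distortion at most $\lambda$ on $m$ candidates. The probability of a complete transcript is a product of factors for the rule's own choices and one factor per voter. A voter's factor is the probability that a random voter gives her answers to her list of pairs. By (i), the transcript, and hence $D_n$, has the same distribution in every $\mathcal V_a$.

Some candidate $a$ has $\E[D_n(a)]\le1/m$ for infinitely many $n$. The guarantee in $\mathcal V_a$ then gives $M^\star\le\lambda(M+M^\star/m)$. Let $m\to\infty$ and then $\lambda\downarrow\Lad$.
\end{proof}

We first use this to show that the certificates of Section~\ref{sec:rules} are the only upper-bound technique we need.

\begin{theorem}\label{thm:duality}
For all $\beta$ and $d$, the value $\Lad(\beta,d)$ is certified by an activation of degree $d$. Consequently,
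\[
\Lad(\beta,d)=\Lambda(\beta,d)=\min\{\lambda:\text{some activation of degree $d$ certifies }\lambda\}.
\]
\end{theorem}

\begin{proof}
Let $\lambda=\Lad(\beta,d)$. Index the coordinates of a vector $\Gamma(x,\nu)$ by the finitely many monomials $G$ of degree at most $d$, and set
\[
\Gamma_G(x,\nu)=G(x;\nu)-G(\nu;\nu),\qquad f(x,\nu)=x-\lambda\mean(\nu).
\]
Let $Z$ be the convex hull of all the points $(\Gamma(x,\nu),f(x,\nu))$.

\paragraph{Step 1. $Z$ misses the ray $\{0\}\times(0,\infty)$.}
A point of $Z$ is the expectation of $(\Gamma,f)$ at a random pair $(X^\star,N)$ taking finitely many values. Suppose $\E[\Gamma(X^\star,N)]=0$. Define $\mathcal V_a$ by drawing $(X^\star,N)$, giving $a$ the height $X^\star$, and giving every other candidate an independent height from $N$. Define $\mathcal V_0$ in the same way, except that the height of $a$ is also drawn from $N$.

The probability of answers $y_1,\dots,y_d\in\{\pm1\}$ to pairs $(a_j,b_j)$ is
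\begin{equation}\label{eq:likelihood}
\E_v\prod_{j=1}^d\frac{1+y_j\,s(x_v(a_j)-x_v(b_j))}{2}.
\end{equation}
Put $a$ in slot $0$, and put the at most $2d$ other candidates that appear in distinct slots. The product becomes an activation $G$ of degree $d$. Thus \eqref{eq:likelihood} equals $\E[G(X^\star;N)]$ in $\mathcal V_a$ and $\E[G(N;N)]$ in $\mathcal V_0$, and these agree because $\E[\Gamma]=0$. Since $\mathcal V_0$ does not depend on $a$, Lemma~\ref{lem:lookalike} applies with $M^\star=\E[X^\star]$ and $M=\E[\mean(N)]$. It gives $\E[f(X^\star,N)]\le0$.

\paragraph{Step 2. Separating.}
Two disjoint nonempty convex sets in a finite-dimensional space can be separated by a hyperplane that does not contain both of them \citep[Theorem~11.3]{Roc70}. Applied to $Z$ and the ray, this gives a vector $w$ and numbers $\gamma,\alpha$ with $\gamma f-w\cdot\Gamma\le\alpha$ at all pairs $(x,\nu)$, and $\gamma t\ge\alpha$ for all $t>0$. The latter forces $\gamma\ge0$ and $\alpha\le0$. The pair $(0,\delta_0)$ has $\Gamma=0$ and $f=0$, so $\alpha=0$. Hence
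\begin{equation}\label{eq:separated}
\gamma f(x,\nu)\le w\cdot\Gamma(x,\nu)\qquad\text{for all }(x,\nu).
\end{equation}

\paragraph{Step 3. The multiplier $\gamma$ is positive.}
Suppose $\gamma=0$, so that $w\cdot\Gamma\ge0$ everywhere. Fix $(x,\nu)$ and let $\nu_\varepsilon=(1-\varepsilon)\nu+\varepsilon\delta_x$ for $0<\varepsilon<1$. By definition, $\Gamma(y,\nu_\varepsilon)$ has mean zero when $y\sim\nu_\varepsilon$. Since $x$ is an atom of $\nu_\varepsilon$, it follows that $w\cdot\Gamma(x,\nu_\varepsilon)=0$. This expression is a polynomial in $\varepsilon$, so $w\cdot\Gamma(x,\nu)=0$. The hyperplane then contains both $Z$ and the ray, a contradiction.

Dividing \eqref{eq:separated} by $\gamma$ shows that $\sum_G(w_G/\gamma)G$ certifies $\lambda$. The displayed equalities now follow from Lemma~\ref{lem:upper} and $\Lad\le\Lambda$.
\end{proof}

For explicit lower bounds, a very simple kind of voter is enough. A \emph{needle} gives height $x$ to one candidate and height $0$ to all others. For a needle at a fixed candidate, the probability of a given list of answers is a function of $x$, which we call a \emph{needle likelihood}. By \eqref{eq:likelihood}, each needle likelihood is a polynomial of degree at most $d$ in $s(x)$.

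\begin{lemma}\label{lem:needle}
Let $x_0,\dots,x_N\in[0,\beta]$ and $w_0,\dots,w_N\in\mathbb R$. Suppose that $F(\beta)=\sum_iw_iF(x_i)$ whenever $F$ is a needle likelihood or the constant $1$. Then
\[
\beta\le\Lad(\beta,d)\cdot\sum_iw_i^+x_i.
\]
\end{lemma}

\begin{proof}
Let $B=\sum_iw_i^+$. Taking $F=1$ gives $B=1+\sum_iw_i^-$, so
\[
\nu^\star=\frac1B\Bigl(\delta_\beta+\sum_iw_i^-\delta_{x_i}\Bigr),\qquad
\nu=\frac1B\sum_iw_i^+\delta_{x_i}
\]
are probability distributions. They give the same mean to every needle likelihood.

In $\mathcal V_a$, each voter is a needle at a uniformly random candidate $b$. Its height is drawn from $\nu^\star$ if $b=a$, and from $\nu$ otherwise. Conditioned on $b$, the distribution of answers does not depend on $a$. Apply Lemma~\ref{lem:lookalike} with $\kappa=1/(\beta m)$, $M^\star=\mean(\nu^\star)\ge\beta/B$, and $M=\mean(\nu)$.
\end{proof}

\section{Warm-up: Two comparisons}\label{sec:two}

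With $d=2$, Lemma~\ref{lem:pair} offers nothing beyond NLHF, since an odd quadratic is linear. To gain anything, we compare the challenger with two \emph{different} draws from the lottery. Define the \emph{centered rank}
\[
r_\nu(x)=\E_{Y\sim\nu}[s(x-Y)]\in[-1,1].
\]
Then $(1+r_\nu(x))/2$ is the probability that the challenger beats a random defender, a noisy version of the rank used by \citet{CFH26}. We take
\begin{equation}\label{eq:Gtwo}
G=\beta s_{01}s_{02}+4s_{01},\qquad\text{so that}\qquad G(x;\nu)=\beta r_\nu(x)^2+4r_\nu(x).
\end{equation}

A challenger of height $\beta$ against a lottery of height $0$ scores about $\beta$, as \eqref{eq:cert} demands. The price is that the lottery now has a positive score against itself. The next lemma shows that a voter can generate this score only if she gets proportional utility from the lottery.

\begin{lemma}\label{lem:variance}
For every $\nu$, we have $\E_{X\sim\nu}[r_\nu(X)^2]\le c\cdot\mean(\nu)$.
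\end{lemma}

\begin{proof}
Define the symmetric function
\[
\Sigma(x,y,z)=s(x-y)s(x-z)+s(y-x)s(y-z)+s(z-x)s(z-y).
\]
Its expectation at three independent draws from $\nu$ is $3\E[r_\nu(X)^2]$. It therefore suffices to prove $\Sigma(x,y,z)\le c(x+y+z)$ for $x\ge y\ge z\ge0$.

Let $t_1=(x-y)/2$, $t_2=(y-z)/2$, and $t_3=(z-x)/2$. Then $\Sigma=-\sum_{i<j}\tanh t_i\tanh t_j$. Since $t_1+t_2+t_3=0$, the addition formula for $\cosh$ gives
\[
1=\cosh t_1\cosh t_2\cosh t_3\cdot(1-\Sigma).
\]
As $t_1,t_2\ge0$, we have $\cosh t_1\cosh t_2\le\cosh(t_1+t_2)=\cosh t_3$. Hence
\[
\Sigma\le1-\frac1{\cosh^2t_3}=s(x-z)^2\le c(x-z)\le c(x+y+z).\qedhere
\]
\end{proof}

The linear term in \eqref{eq:Gtwo} takes care of challengers of small height.

\begin{lemma}\label{lem:challenger}
The activation \eqref{eq:Gtwo} satisfies $G(x;\nu)\ge x-4\mean(\nu)$ for all $x\in[0,\beta]$ and all $\nu$.
\end{lemma}

\begin{proof}
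We first claim that
\begin{equation}\label{eq:pointwise}
(x+2)\,s(x-y)\ge x-2y\qquad\text{for all }x,y\ge0.
\end{equation}
If $t=x-y\ge0$, then $(x+2)s(t)\ge(t+2)s(t)\ge t\ge x-2y$. The middle inequality rearranges to $e^t\ge1+t$. If $t=y-x>0$, then $s(t)\le\min\{1,t/2\}$, so $(x+2)s(-t)\ge-x-t=-y\ge x-2y$.

Now write $r=r_\nu(x)$. Expanding $(\beta r-x)^2\ge0$ and using $x\le\beta$ gives $\beta r^2\ge2xr-x$. Averaging \eqref{eq:pointwise} over $y\sim\nu$, we conclude that
\[
G(x;\nu)\ge2(x+2)r-x\ge x-4\mean(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $s$ is odd, $\E_{X\sim\nu}[r_\nu(X)]=0$. Lemma~\ref{lem:variance} then gives $G(\nu;\nu)\le c\beta\mean(\nu)$. Together with Lemma~\ref{lem:challenger}, this shows that $G$ certifies $c\beta+4$.

For the lower bound, let $t^\star\approx2.177$ attain the maximum defining $c$, and let $z^\star=s(t^\star)$. If $\beta\le t^\star$, then $c\beta\le(z^\star)^2<1$ and there is nothing to prove. Otherwise let $z=s(\beta)$, and fix $0<\varepsilon<z^\star$. Lagrange interpolation expresses the value of any quadratic at $z$ through its values at $0$, $\varepsilon$, and $z^\star$. The weight of $\varepsilon$ is negative, and the weight of $z^\star$ is $z(z-\varepsilon)/(z^\star(z^\star-\varepsilon))$.

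Apply Lemma~\ref{lem:needle} with the heights $0$, $s^{-1}(\varepsilon)$, and $t^\star$. Only the last contributes to $\sum_iw_i^+x_i$. Letting $\varepsilon\to0$ gives
\[
\beta\le\Lambda(\beta,2)\cdot\frac{t^\star z^2}{(z^\star)^2}\le\frac{\Lambda(\beta,2)}{c}.\qedhere
\]
\end{proof}

\section{Optimal distortion with many comparisons}\label{sec:many}

If we could use the log-odds themselves as an activation, Lemma~\ref{lem:pair} would give distortion $1$. But $t=2\operatorname{artanh}s(t)$ is unbounded as $s(t)\to1$, and a bounded polynomial of degree $d$ changes little within a distance much smaller than $1/d^2$ of the endpoint. Since $1-s(t)\approx2e^{-t}$, we expect all heights beyond about $2\ln d$ to look the same. We now prove this from both sides.

\subsection{The lower bound}

We need the following classical estimate for extrapolating a polynomial just beyond an interval.

\begin{lemma}\label{lem:chebyshev}
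Let $N\ge1$, and let $z$ lie at distance $\eta>0$ from a closed interval $I$ of length $|I|>0$. There are points $z_0,\dots,z_N\in I$ and weights $w_0,\dots,w_N$ such that $P(z)=\sum_iw_iP(z_i)$ for every polynomial $P$ of degree at most $N$, and
\[
\sum_iw_i^+\le\exp(N^2\eta/|I|).
\]
\end{lemma}

\begin{proof}
After an affine change of variable, $I=[-1,1]$ and $z=\cosh2\theta$, where $\theta>0$ and $\sinh^2\theta$ equals the original ratio $\eta/|I|$. Let $z_i=\cos(i\pi/N)$, and let $w_i=\prod_{j\ne i}(z-z_j)/(z_i-z_j)$ be the Lagrange weights. The sign of $w_i$ is $(-1)^i$, which is also the value at $z_i$ of the Chebyshev polynomial $\mathsf T_N$. Thus $\sum_i|w_i|=\mathsf T_N(z)=\cosh2N\theta$. Since $\sum_iw_i=1$,
\[
\sum_iw_i^+=\frac{1+\cosh2N\theta}2=\cosh^2N\theta\le e^{N^2\theta^2}\le e^{N^2\sinh^2\theta}.\qedhere
\]
\end{proof}

\begin{proposition}[Lower Bound]\label{prop:lower}
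For every $T>0$,
\[
\Lambda(\beta,d)\ge\frac\beta T\exp\Bigl(-\frac{2d^2}{e^T-1}\Bigr).
\]
\end{proposition}

\begin{proof}
If $T\ge\beta$, the right side is at most $1$. Otherwise apply Lemma~\ref{lem:chebyshev} with $N=d$, $I=[0,s(T)]$, and $z=s(\beta)$. Here
\[
\frac{\eta}{|I|}\le\frac{1-s(T)}{s(T)}=\frac2{e^T-1}.
\]
The heights $x_i=s^{-1}(z_i)$ lie in $[0,T]$, and needle likelihoods are polynomials of degree at most $d$ in $s(x)$. Lemma~\ref{lem:needle} therefore gives $\beta\le\Lambda(\beta,d)\cdot T\sum_iw_i^+$.
\end{proof}

\subsection{The upper bound}

We give two activations for Lemma~\ref{lem:pair}. The first has the right order for every $d$ and is easy to estimate. The second has the right leading constant.

\begin{proposition}[Harmonic activation]\label{prop:harmonic}
For all $d\ge1$, we have $\Lambda(\beta,d)\le\frac94\max\{1,\beta/\ln(d+1)\}$.
\end{proposition}

\begin{proof}
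Let $p=(1+s(t))/2$ be the win probability, and define
\begin{equation}\label{eq:harmonic}
\psi(t)=\sum_{j=1}^d\frac{p^j-(1-p)^j}{j}.
\end{equation}
This is an odd polynomial in $s(t)$ of degree at most $d$. Since $p'=p(1-p)$, summing two geometric series gives
\[
\psi'(t)=1-p^{d+1}-(1-p)^{d+1}.
\]
So $\psi'$ lies in $[0,1]$ and is nonincreasing for $t\ge0$. At $t=\ln(d+1)$ we have $1-p=1/(d+2)$. There $p^{d+1}$ and $(1-p)^{d+1}$ both decrease with $d$, and for $d=1$ they equal $4/9$ and $1/9$. Hence $\psi'\ge4/9$ on $[0,\ln(d+1)]$, and
\[
\tfrac49\min\{t,\ln(d+1)\}\le\psi(t)\le t\qquad\text{for }t\ge0.
\]
Apply Lemma~\ref{lem:pair} with $L=1$ and $\ell=\frac49\min\{1,\ln(d+1)/\beta\}$.
\end{proof}

Because $\psi$ is concave on $[0,\infty)$, we may in fact take $L=\psi'(0)=1-2^{-d}$ and $\ell=\psi(\beta)/\beta$. For $d=3$ we have $\psi=\frac74s+\frac1{12}s^3$, and the resulting bound $\beta/(2s(\beta)+\frac2{21}s(\beta)^3)$ is strictly below \eqref{eq:nlhf} for every $\beta>0$.

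The harmonic activation flattens near $t=\ln d$. To reach $2\ln d$, we replace the term $p^{d+1}+(1-p)^{d+1}$ in its derivative with a Fej\'er kernel, which is more tightly concentrated at the endpoints.

\begin{proposition}[Fej\'er activation]\label{prop:fejer}
Let $d\ge2$ and $T_0=2\ln(1+d/2)$. Then
\[
\Lambda(\beta,d)\le\frac{\max\{\beta,T_0\}}{T_0-1}.
\]
\end{proposition}

\begin{proof}
Let $q=\lfloor(d+3)/2\rfloor$, so that $2q-3\le d$ and $q\ge1+d/2$. Define $Q$ by
\[
Q(\cos\theta)=\Bigl(\frac{\sin q\theta}{q\sin\theta}\Bigr)^2.
\]
The ratio $\sin q\theta/\sin\theta$ is the Chebyshev polynomial of the second kind of degree $q-1$, evaluated at $\cos\theta$. So $Q$ is an even polynomial of degree $2q-2$ with $Q(\pm1)=1$, and
\[
0\le Q(z)\le\min\Bigl\{1,\frac1{q^2(1-z^2)}\Bigr\}\qquad\text{for }|z|<1.
\]
In particular $1-z^2$ divides $1-Q(z)$, and
\[
P(z)=\int_0^z\frac{2(1-Q(y))}{1-y^2}\,dy
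\]
is an odd polynomial of degree $2q-3$. For $\psi(t)=P(s(t))$, the chain rule gives $\psi'(t)=1-Q(s(t))$. For $t\ge0$ we have $1/(1-s(t)^2)=\cosh^2(t/2)\le e^t$, and $q^2\ge e^{T_0}$. Therefore
\[
t\ge\psi(t)\ge\varphi(t):=\int_0^t(1-e^{y-T_0})^+\,dy.
\]
The function $\varphi$ is concave and nondecreasing, with $\varphi(0)=0$ and $\varphi(T_0)\ge T_0-1>0$. Let $T_1=\max\{\beta,T_0\}$. Concavity gives $\varphi(t)\ge t\varphi(T_1)/T_1\ge t(T_0-1)/T_1$ on $[0,\beta]$. Apply Lemma~\ref{lem:pair} with $L=1$ and $\ell=(T_0-1)/T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first upper bound is Proposition~\ref{prop:harmonic}. For the first lower bound, take $T=\ln(1+2d^2)\le3\ln(d+1)$ in Proposition~\ref{prop:lower}, and use $3e<9$ and $\Lambda\ge1$.

For the asymptotic statement, take $T=\ln(1+2d^2\ln d)$ in Proposition~\ref{prop:lower}. This gives $\Lambda\ge e^{-1/\ln d}\beta/T$, where $T=(2+o(1))\ln d$. In Proposition~\ref{prop:fejer}, both $T_0$ and $T_0-1$ are $(2+o(1))\ln d$. None of the error terms depends on $\beta$.
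\end{proof}

\section{Discussion}

Win rates alone cannot bring the distortion below about $\beta/2$. Recording which comparisons came from the same annotator does, and the optimal way to use this information is again to play an equilibrium. By the conditional lower bound of \citet{GHY25}, any such improvement must violate the probabilistic Condorcet loser criterion. This is to be expected, since the best candidate for welfare may be one that a few voters love and the rest slightly dislike.

\paragraph{The number of voters.}
Our theorems concern the limit $n\to\infty$. With random pairs, the estimates in Lemma~\ref{lem:upper} can require a number of voters exponential in $d$. If the rule chooses the pairs, the harmonic activation avoids this.

Ask each voter about one pair $d$ times, and let $J$ count the wins of the first candidate. The harmonic numbers satisfy $H_J=\int_0^1(1-y^J)/(1-y)\,dy$, which gives $\E[H_J]=\sum_{j\le d}(1-(1-p)^j)/j$. So $H_J-H_{d-J}$ is an unbiased estimate of \eqref{eq:harmonic}, and it is bounded by $H_d$. By Hoeffding's inequality, $O(m^2H_d^2\varepsilon^{-2}\log(m/\delta))$ voters determine all payoffs to within $\varepsilon$ with probability $1-\delta$. We do not know whether the constant $2$ in Theorem~\ref{thm:main} can be reached with polynomially many voters.

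\paragraph{Other directions.}
For fixed $d\ge3$, Theorem~\ref{thm:duality} characterizes the optimum, but we have not found its leading constant in closed form. The leading constant for rankings is also open. Finally, the proof of Theorem~\ref{thm:duality} uses little about the Bradley--Terry model beyond the fact that each voter sees boundedly many candidates. It would be interesting to apply it to other kinds of feedback, such as ratings or response times.

\appendix

\section{Rankings obey the same law}\label{app:rankings}

In the Plackett--Luce model, a voter ranks a list by repeatedly removing an entry, choosing entry $a$ with probability proportional to $e^{x_v(a)}$. Repeated candidates count as separate entries. Given the voter, different lists are ranked independently.

\begin{theorem}\label{thm:rankings}
Let $k\ge2$. If each voter ranks one list of $k$ independent draws from $\mu$, then distortion $O(1+\beta/\log k)$ is achievable for every $C$ and $K$. Conversely, if each voter ranks adaptively chosen lists of total length at most $k$, the optimal distortion is at least $\beta/(11e^2\ln k)$.
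\end{theorem}

\begin{proof}
A Plackett--Luce ranking can be generated by sorting independent exponential variables with rates $e^{x_v(a)}$. The relative orders of $\lfloor k/2\rfloor$ disjoint pairs of entries are therefore independent Bradley--Terry comparisons. Proposition~\ref{prop:harmonic} gives the upper bound.

For the lower bound, the proofs of Lemmas~\ref{lem:lookalike} and~\ref{lem:needle} apply unchanged, with rankings in place of answers. Only the needle likelihoods differ. Let $y=e^{-x}$, and suppose that $i$ copies of the needle's candidate and $j$ other entries remain in a list. A given copy is chosen next with probability $1/(i+jy)$, and a given other entry with probability $y/(i+jy)$. These probabilities are constant if $i=0$ or $j=0$. A likelihood is a product of at most $k$ such factors. It can therefore be written as $P(y)/R(y)$, where
\[
R(y)=\prod_{i,j=1}^k\Bigl(1+\frac{jy}{i}\Bigr)^k,\qquad\deg P\le N:=k^3.
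\]
The constant $1$ also has this form. On $[0,k^{-4}]$ we have $1\le R(y)\le e$.

Let $\varepsilon=k^{-4}/(N^2+1)$ and $T=\ln(1/\varepsilon)\le11\ln k$. We may assume $\beta>T$, since otherwise the claimed bound is below $1$. Apply Lemma~\ref{lem:chebyshev} with $I=[\varepsilon,k^{-4}]$ and $z=e^{-\beta}$. Here $\eta\le\varepsilon$ and $|I|=N^2\varepsilon$, so the weights satisfy $\sum_iw_i^+\le e$. Set $\widetilde w_i=w_iR(z_i)/R(z)$. Then
\[
\frac{P(z)}{R(z)}=\sum_i\widetilde w_i\,\frac{P(z_i)}{R(z_i)}\quad\text{whenever }\deg P\le N,
\qquad\text{and}\qquad\sum_i\widetilde w_i^{\,+}\le e^2.
\]
The heights $x_i=\ln(1/z_i)$ lie in $[0,T]$. By Lemma~\ref{lem:needle}, the optimal distortion is at least $\beta/(e^2T)$.
\end{proof}

\end{document}
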